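\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\gn}{{\mathfrak N}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sympl}{{\rm Sympl}}

\begin{document}
\title[Periods of generalized Calabi--Yau structures]
{Hyperk\"ahler triples, B-fields, and periods of generalized Calabi--Yau structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
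\maketitle

This note gives a short proof of Huybrechts' theorem on the periods of generalized Calabi--Yau structures on a K3 surface $M$. It includes a direct proof of the surjectivity of the classical period map.

A generalized Calabi--Yau structure in the sense of Hitchin \cite{Hitchin} is a closed even complex form which is isotropic for the Mukai pairing and pairs positively with its conjugate. A holomorphic two-form $\sigma$ is one, and so is $\exp(i\omega)$ for a symplectic form $\omega$. Taking cohomology classes defines a period map with values in an open subset $\widetilde Q$ of a quadric in $\IP(H^*(M,\IC))$. The result in question is the following.

\begin{theorem}[Huybrechts \cite{HuyGen}]\label{main}
Let $\gn_{\rm gen}$ be the moduli space of generalized Calabi--Yau structures of hyperk\"ahler type on $M$. The period map $\kp_{\rm gen}:\gn_{\rm gen}\to\widetilde Q$ is surjective. The Mukai pairing induces a symplectic form $\Omega$ on $\gn_{\rm gen}$, and the moduli space $\Sympl(M)$ of symplectic structures is a Lagrangian submanifold for $\Omega$.
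\end{theorem}

In the last assertion one either considers only symplectic forms of hyperk\"ahler type, or replaces $\gn_{\rm gen}$ by the moduli space of all generalized Calabi--Yau structures. We prove both versions. We also prove that $\kp_{\rm gen}$ is a local homeomorphism, which is what makes $\gn_{\rm gen}$ a manifold.

The proof of surjectivity in \cite[Sect.~3]{HuyGen} uses positive four-spaces in $H^*(M,\IR)$ to define an open equivalence relation on the connected space $\widetilde Q$, and lifts the associated generalized twistor spaces. Its model is the classical theorem of Todorov, Looijenga, and Siu \cite{Tod,Loo,Siu1,Periodes}, which is now usually proved with chains of generic twistor lines and the connectedness of the period domain \cite[Prop.~3.7, Thm.~5.5]{HuyBour}. Buchdahl \cite{Buch2} showed that the numerical criterion for K\"ahler classes leads to short proofs in the classical theory. Liu \cite{Liu} gave a proof based on the collapsing of hyperk\"ahler metrics. The classes of hyperk\"ahler symplectic forms were determined by Amerik and Verbitsky \cite{AV} using the Global Torelli theorem.

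Our argument rests on two observations. The first is that the structures of hyperk\"ahler type are exactly the forms
$$\exp(B)\cdot(\eps+\sigma),$$
where $B$ is a closed real two-form, $\eps$ is a constant, and $\sigma$ is the holomorphic two-form of a K3 surface. This formula replaces the generalized twistor spaces, and it provides local parametrizations of the moduli space. The family $\eps+\sigma$ itself is Hitchin's degeneration of symplectic structures to a complex one (see \cite{Hitchin} and \cite[Sect.~2]{Kan}).

The second is that a prescribed period $u+iv\in H^2(M,\IC)$ can be reached in two steps. For dimension reasons some hyperk\"ahler class $a$ is orthogonal to $u$ and $v$. After perturbing $a$, we complete it to a triple and apply Yau's theorem twice:
$$(a,b,c)\ \rightsquigarrow\ (a,b,u)\ \rightsquigarrow\ (a,v,u).$$
Changing one vector at a time while a general vector stays fixed is a classical device, used for nearby periods in \cite[Prop.~3.7]{HuyBour}. Choosing the fixed vector orthogonal to the target makes it work globally. No connectedness argument, deformation theory, or Torelli theorem enters the proof of surjectivity. The analytic inputs are Yau's theorem and the description of the K\"ahler cone of a surface, on which the original proof relies as well.

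\medskip

Section \ref{Normal} contains the definitions, the classical results that we quote, and the above formula. Surjectivity is proved in Section \ref{Surj}. Section \ref{Local} provides the manifold structure, without recourse to the Global Torelli theorem, and Section \ref{Lagr} deals with the symplectic form.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalized Calabi--Yau structures and holomorphic two-forms}\label{Normal}

Let $M$ be the oriented four-manifold underlying a smooth quartic in $\IP^3$. It has $b_1=0$, and its intersection form has signature $(3,19)$. The Mukai pairing of two even complex forms is the four-form
$$\langle\varphi,\psi\rangle=\varphi_2\wedge\psi_2-\varphi_0\wedge\psi_4-\varphi_4\wedge\psi_0,$$
where the subscripts denote degrees. It is invariant under multiplication by $\exp(B)=1+B+B^2/2$ for any two-form $B$. Integration gives a non-degenerate pairing on $H^*(M,\IC)$, denoted in the same way. A \emph{$B$-field} is a closed real two-form. The following definitions are those of \cite{HuyGen}.

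\begin{definition}
A \emph{generalized Calabi--Yau structure} is a closed even complex form $\varphi$ with $\langle\varphi,\varphi\rangle=0$ and $\langle\varphi,\bar\varphi\rangle>0$. It is \emph{of hyperk\"ahler type} if there is a second one, $\varphi'$, with
$$\langle\varphi,\varphi'\rangle=\langle\varphi,\bar\varphi'\rangle=0\quad\text{and}\quad\langle\varphi',\bar\varphi'\rangle=\langle\varphi,\bar\varphi\rangle.$$
The structures \emph{isomorphic} to $\varphi$ are the forms $\exp(B)\cdot f^*\varphi$, where $B$ is an exact $B$-field and $f$ lies in the group ${\rm Diff}_*(M)$ of diffeomorphisms acting trivially on cohomology.
\end{definition}

So the real and imaginary parts of $\varphi$ are pointwise orthogonal and have the same positive square. Hyperk\"ahler type means that this pair extends to four closed real even forms with the same property. Both notions are preserved by non-zero scalars, by $B$-fields, and by ${\rm Diff}_*(M)$.

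Let $\kg$ be the set of all generalized Calabi--Yau structures, with the $C^\infty$-topology. Dividing by isomorphisms and by $\IC^*$ gives a topological space $\gn_{\rm all}$. The structures of hyperk\"ahler type form the subspace $\gn_{\rm gen}\subset\gn_{\rm all}$. Put
$$C=\{x\in H^*(M,\IC)\mid\langle x,x\rangle=0,\ \langle x,\bar x\rangle>0\},\qquad C_2=C\cap H^2(M,\IC),$$
and $\widetilde Q=C/\IC^*$. The period map $\kp:\gn_{\rm all}\to\widetilde Q$ is induced by $\varphi\mapsto[\varphi]$. It is continuous, and $\kp_{\rm gen}$ is its restriction to $\gn_{\rm gen}$.

\begin{example}[Hitchin]\label{types}
Let $\varphi\in\kg$. Being closed, $\varphi_0$ is a constant.

i) Suppose $\varphi_0\ne0$ and write $\varphi_2/\varphi_0=B+i\omega$ with $B$ and $\omega$ real. The equation $\langle\varphi,\varphi\rangle=0$ says that $\varphi=\varphi_0\exp(B+i\omega)$. Then $\langle\varphi,\bar\varphi\rangle=2|\varphi_0|^2\omega^2$, so $\omega$ is symplectic. The same computation applies to classes in $C$.

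ii) Suppose $\varphi_0=0$. Then $\sigma=\varphi_2$ is a closed two-form with $\sigma^2=0$ and $\sigma\wedge\bar\sigma>0$. We call such a form a \emph{Calabi--Yau form}. As is well known, it is holomorphic for a unique complex structure on $M$, and so defines a K3 surface $X_\sigma$.
\end{example}

A \emph{hyperk\"ahler triple} consists of closed real two-forms $\omega_1,\omega_2,\omega_3$ with $\omega_i\wedge\omega_j=\delta_{ij}\mu$ for a positive volume form $\mu$. In this case $\sigma=\omega_1+i\omega_2$ is a Calabi--Yau form. On $X_\sigma$ the form $\omega_3$ has type $(1,1)$ and positive square, so one of $\pm\omega_3$ is K\"ahler.

We quote five standard results. Only the first two are needed for surjectivity.

\begin{itemize}
\item[(Y)] (Yau \cite{Yau}) Every K\"ahler class $\kappa$ on $X_\sigma$ with $\kappa^2=[\re\sigma]^2$ contains a form $\omega$ such that $(\re\sigma,\im\sigma,\omega)$ is a hyperk\"ahler triple.

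\item[(K)] (Buchdahl, Lamari \cite{Buch1,Lam}; see \cite[Thm.~0.1]{DP}) The K\"ahler cone of a compact K\"ahler surface is a connected component of the set of real $(1,1)$-classes which have positive square and are positive on every irreducible curve.

\item[(S)] (Siu \cite{Siu2}) Every $X_\sigma$ is K\"ahler.

\item[(M)] (Moser \cite{Moser}) The ends of a smooth path of cohomologous symplectic forms on $M$ differ by a diffeomorphism isotopic to the identity.

\item[(L)] (Kuranishi's theorem \cite{Kur} and the classical Local Torelli theorem \cite[Exp.~V]{Periodes}) A Calabi--Yau form $\sigma$ belongs to a smooth family of Calabi--Yau forms $\sigma_y$, with $[\sigma_y]=y$, indexed by a neighbourhood of $[\sigma]$ in $C_2$. Every Calabi--Yau form $\tau$ sufficiently $C^\infty$-close to $\sigma$ equals $f^*\sigma_{[\tau]}$ for some $f$ isotopic to the identity.
\end{itemize}

The next lemma is extracted from the proof of Hitchin's classification in \cite[Sect.~1]{HuyGen}. We include the argument.

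\begin{lemma}\label{top}
Let $\sigma$ be a Calabi--Yau form and $\nu$ a complex four-form. Then $\nu=B\wedge\sigma$ for some $B$-field $B$, which can be taken exact if $\nu$ is exact.
\end{lemma}

\begin{proof}
Choose $\lambda\in\IC$ such that $\nu-\lambda\,\sigma\wedge\bar\sigma$ has integral zero. By Serre duality this form is $\bar\partial$ of a $(2,1)$-form on $X_\sigma$. It therefore equals $d(\beta\wedge\sigma)$ for a $(0,1)$-form $\beta$. Since $\bar\beta\wedge\sigma=0$, we can take $B=\lambda\bar\sigma+\bar\lambda\sigma+d(\beta+\bar\beta)$. If $\nu$ is exact, then $\lambda=0$.
\end{proof}

\begin{proposition}\label{normal}
{\rm i)} For a Calabi--Yau form $\sigma$, a constant $\eps\in\IC$, and a $B$-field $B$, the form $\exp(B)\cdot(\eps+\sigma)$ is a generalized Calabi--Yau structure of hyperk\"ahler type.

{\rm ii)} If $\varphi\in\kg$ is of hyperk\"ahler type, or if $\varphi_0=0$, then $\varphi$ is of this form.
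\end{proposition}

\begin{proof}
i) We may assume $B=0$. The form $\varphi=\eps+\sigma$ satisfies $\langle\varphi,\varphi\rangle=0$ and $\langle\varphi,\bar\varphi\rangle=\sigma\wedge\bar\sigma$. By (S) and (Y) there is a hyperk\"ahler triple $(\re\sigma,\im\sigma,\omega)$. The closed real form
$$\rho=1-\bar\eps\sigma-\eps\bar\sigma-\sigma\wedge\bar\sigma$$
satisfies
$$\langle\varphi,\rho\rangle=\langle\varphi,\omega\rangle=\langle\rho,\omega\rangle=0,\qquad\langle\rho,\rho\rangle=2(1+|\eps|^2)\,\sigma\wedge\bar\sigma.$$
As $2\omega^2=\sigma\wedge\bar\sigma$, the form $\varphi'=\frac12(1+|\eps|^2)^{-1/2}\rho+i\omega$ is as required.

ii) If $\varphi_0=0$, apply Lemma \ref{top} to $\sigma=\varphi_2$ and $\nu=\varphi_4$. Otherwise a scalar and a $B$-field reduce us to $\varphi=\exp(i\omega)$. Take $\varphi'$ as in the definition, and multiply it by a complex number of modulus one so that $\re\varphi'$ has no constant term. Let $\alpha$ be the degree two part of $\re\varphi'$. Then
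$$\alpha\wedge\omega=\langle\re\varphi',\im\varphi\rangle=0,\qquad\alpha^2=\langle\re\varphi',\re\varphi'\rangle=\tfrac12\langle\varphi,\bar\varphi\rangle=\omega^2.$$
Hence $\sigma=\alpha+i\omega$ is a Calabi--Yau form, and $\varphi=\exp(-\alpha)\cdot(1+\sigma)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surjectivity of the period map}\label{Surj}

We say that a triple of classes $(a,b,c)$ in $H^2(M,\IR)$ is \emph{realized} if it is represented by a hyperk\"ahler triple. Realized triples exist, by (Y) applied to the quartic. They can be rescaled and acted upon by ${\rm O}(3)$. In particular, we may permute their members and change their signs.

Let $A\subset H^2(M,\IR)$ be the set of classes occurring in realized triples. Equivalently, $A$ is the set of non-zero classes lying in the span of some realized triple.

\begin{lemma}\label{open}
The set $A$ is open, and it meets every linear subspace of codimension two.
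\end{lemma}

\begin{proof}
Let $(a,b,c)$ be realized by $(\omega_1,\omega_2,\omega_3)$, and let $\kk$ be the K\"ahler cone of $X=X_{\omega_1+i\omega_2}$. It is open in $H^{1,1}(X,\IR)=\{a,b\}^\perp$, and it contains $c$ or $-c$. By (Y), the classes $a,b,\kappa$ span the same space as a realized triple for every $\kappa\in\kk$. So $A$ contains the open neighbourhood $\IR a+\IR b+(\kk\cup-\kk)$ of $c$. The second assertion holds because $A\cup\{0\}$ contains a three-dimensional subspace.
\end{proof}

Call a class $a$ \emph{general} if $a\cdot\delta\ne0$ for all $\delta\in H^2(M,\IZ)$ with $\delta^2<0$.

\begin{lemma}[Exchange]\label{exchange}
Suppose that $(a,b,c)$ is realized and that $a$ is general. Then $(a,b,c')$ is realized for every class $c'$ orthogonal to $a$ and $b$ with $c'^2=a^2$.
\end{lemma}

\begin{proof}
Let $X$ be as in the previous proof. The space $H^{1,1}(X,\IR)$ has signature $(1,19)$. Let $\mathcal C$ be the component of its cone of positive vectors that contains the K\"ahler classes. The class of a curve in $X$ is integral and orthogonal to $a$, so its square is non-negative. Being positive on a K\"ahler class, it lies in $\overline{\mathcal C}\setminus\{0\}$, and hence it is positive on all of $\mathcal C$. By (K), the K\"ahler cone is $\mathcal C$. Thus one of $\pm c'$ is a K\"ahler class, and (Y) applies.
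\end{proof}

\begin{proposition}\label{classical}
Every $y\in C_2$ is the class of a Calabi--Yau form.
\end{proposition}

\begin{proof}
Write $y=u+iv$, so that $u\cdot v=0$ and $u^2=v^2>0$. Let $P$ be the positive plane spanned by $u$ and $v$. By Lemma \ref{open}, the set $A\cap P^\perp$ is open in $P^\perp$ and non-empty. An integral class $\delta$ of negative square does not lie in $P$, so $\delta^\perp\cap P^\perp$ is a proper subspace of $P^\perp$. Countably many proper subspaces cannot cover a non-empty open set. Hence there is a general class $a\in A\cap P^\perp$, which we scale so that $a^2=u^2$.

Complete $a$ to a realized triple $(a,b,c)$, and rotate the pair $(b,c)$ so that $b\cdot u=0$. By Lemma \ref{exchange}, the triple $(a,b,u)$ is realized, and hence so is $(a,u,b)$. By the same lemma, $(a,u,v)$ is realized, say by $(\omega_1,\omega_2,\omega_3)$. Take $\sigma=\omega_2+i\omega_3$.
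\end{proof}

\begin{proposition}\label{surj}
The period map $\kp_{\rm gen}:\gn_{\rm gen}\to\widetilde Q$ is surjective.
\end{proposition}

\begin{proof}
Every $x\in C$ can be written as $\exp(b)\cdot(x_0+y)$ with $b\in H^2(M,\IR)$ and $y\in C_2$. Indeed, if $x_0=0$, take $y=x_2$ and $b=\lambda\bar y+\bar\lambda y$, where $\lambda\,y\cdot\bar y=x_4$. If $x_0\ne0$, then $x=x_0\exp(b'+iv)$ with $b',v$ real and $v^2>0$. Choose a real class $u$ with $u\cdot v=0$ and $u^2=v^2$, and take $y=x_0(u+iv)$ and $b=b'-u$.

Now represent $y$ by a Calabi--Yau form $\sigma$ and $b$ by a $B$-field $B$. By Proposition \ref{normal}~i), the form $\exp(B)\cdot(x_0+\sigma)$ is of hyperk\"ahler type, and its class is $x$.
\end{proof}

\begin{remark}
i) Siu's theorem is not really used here. Proposition \ref{classical} produces $\sigma$ together with the form $\omega$ needed in Proposition \ref{normal}~i).

ii) The plane $P$ may contain integral classes, and $a$ is then necessarily orthogonal to them. This is why only classes of negative square appear in the definition of a general class.
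\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Torelli for generalized Calabi--Yau structures}\label{Local}

Before speaking of a symplectic form on the moduli space, we have to know that it is a manifold. This follows from two lemmas.

\begin{lemma}\label{section}
For every $\varphi\in\kg$ there is a smooth family $s(x)\in\kg$, defined for $x$ near $[\varphi]$ in $C$, with $[s(x)]=x$ and $s([\varphi])=\varphi$. If $\varphi$ is of hyperk\"ahler type, then all $s(x)$ can be taken of hyperk\"ahler type.
\end{lemma}

\begin{proof}
Fix a real linear choice $z\mapsto\tilde z$ of closed representatives of classes in $H^2$. Suppose first that $\varphi=\exp(B)\cdot(\eps+\sigma)$. With $\sigma_y$ as in (L), consider the family
$$\exp(B+\tilde b)\cdot(t+\sigma_y),\qquad b\in H^2(M,\IR),\quad t\in\IC.$$
Its members are of hyperk\"ahler type by Proposition \ref{normal}~i). It suffices to show that $(b,t,y)\mapsto\exp(b)\cdot(t+y)$ is a submersion to $C$ at $(0,\eps,[\sigma])$. The tangent vectors to $C$ at $\eps+[\sigma]$ are the classes $\xi$ with $\xi_2\cdot[\sigma]=\eps\xi_4$. Varying $t$ and $y$ gives all those with $\xi_4=0$. Varying $b$ gives the vectors $\eps b+b\cdot[\sigma]$, whose degree four part is arbitrary.

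If $\varphi$ is not of this form, then by Proposition \ref{normal}~ii) it is not of hyperk\"ahler type and $\varphi_0\ne0$. In this case use the family $t\exp(\tilde z)\cdot\varphi$, with $t$ near $1$ and $z\in H^2(M,\IC)$ near $0$. By Example \ref{types}~i), its classes parametrize a neighbourhood of $[\varphi]$ in $C$.
\end{proof}

\begin{lemma}\label{unique}
Every $\varphi\in\kg$ has a neighbourhood in which cohomologous structures are isomorphic.
\end{lemma}

\begin{proof}
In the space of closed even complex forms, choose a convex open neighbourhood $U$ of $\varphi$ such that $\im(\lambda\psi)$ has pointwise positive Mukai square for all $\psi\in U$ and $\lambda\in\IC^*$. If $\varphi_0\ne0$, we also require that the constant term has no zero on $U$. If $\varphi_0=0$, we require that (L), for $\sigma=\varphi_2$, applies to every Calabi--Yau form which is the degree two part of an element of $U$.

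Let $\psi,\psi'\in U\cap\kg$ be cohomologous. They have the same constant term $\eps$.

Suppose $\eps\ne0$, so that $\psi=\eps\exp(B+i\omega)$ and $\psi'=\eps\exp(B'+i\omega')$. For $0\le t\le1$ the form $\im\big(\eps^{-1}((1-t)\psi+t\psi')\big)$ has no constant term. Its Mukai square is therefore the square of its degree two part $(1-t)\omega+t\omega'$. By the choice of $U$, these two-forms are symplectic. So (M) gives $f\in{\rm Diff}_*(M)$ with $\omega=f^*\omega'$. Then $\psi=\exp(B-f^*B')\cdot f^*\psi'$, and $B-f^*B'$ is exact.

Suppose $\eps=0$. By (L) there is an $f\in{\rm Diff}_*(M)$ with $\psi_2=f^*\psi_2'$. The form $\psi_4-f^*\psi_4'$ is exact, so by Lemma \ref{top} it equals $B\wedge\psi_2$ for an exact $B$-field $B$. Thus $\psi=\exp(B)\cdot f^*\psi'$.
\end{proof}

\begin{proposition}\label{etale}
The period map $\kp:\gn_{\rm all}\to\widetilde Q$ is a local homeomorphism, and $\gn_{\rm gen}$ is open in $\gn_{\rm all}$.
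\end{proposition}

\begin{proof}
Lemma \ref{section} shows that $\kp$ is open. The projection $\kg\to\gn_{\rm all}$ is open as well, being the quotient by a group action. Fix $\varphi\in\kg$, and let $U$ be an open neighbourhood as in Lemma \ref{unique}. Put $\ell(\psi)=\langle[\psi],[\bar\varphi]\rangle/\langle[\varphi],[\bar\varphi]\rangle$. The structures $\psi$ with $\ell(\psi)\ne0$ and $\psi/\ell(\psi)\in U$ form an open neighbourhood of $\varphi$. If two of them have the same period in $\widetilde Q$, then their normalizations $\psi/\ell(\psi)$ are cohomologous, hence isomorphic. So $\kp$ is locally injective, and the first assertion follows.

For $\psi\in\kg$ close to $\varphi$, both $\psi$ and $s([\psi])$ lie in $U$, and so they are isomorphic. If $\varphi$ is of hyperk\"ahler type, then so are $s([\psi])$ and $\psi$.
\end{proof}

Thus $\gn_{\rm all}$ and $\gn_{\rm gen}$ are complex manifolds of dimension $22$, not necessarily Hausdorff, with charts given by the period map.

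%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The symplectic form and the Lagrangian $\Sympl(M)$}\label{Lagr}

What remains is linear algebra. We construct the form of \cite[Sect.~5]{HuyGen} in the way one usually constructs the Fubini--Study form. Let $h(\alpha,\beta)=\langle\alpha,\bar\beta\rangle$, a non-degenerate hermitian form on $H^*(M,\IC)$. The set $S=\{x\in C\mid h(x,x)=1\}$ is a principal circle bundle over $\widetilde Q$.

\begin{lemma}
The restriction of the constant two-form $\im h$ to $S$ is the pull-back of a unique symplectic form $\Omega_{\widetilde Q}$ on $\widetilde Q$.
\end{lemma}

\begin{proof}
The restriction is closed and invariant under the circle. For $x\in S$, the vectors $x$ and $\bar x$ are $h$-orthonormal. Hence $h$ is non-degenerate on their $h$-orthogonal complement $V_x$, and so is $\im h$. Differentiating the equations of $S$ gives $T_xS=\IR\,ix\oplus V_x$. The kernel of $\im h$ on $T_xS$ is therefore exactly $\IR\,ix$, which is the tangent space to the fibre. So the form descends, and the result is closed and non-degenerate.
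\end{proof}

By Proposition \ref{etale}, the form $\Omega=\kp^*\Omega_{\widetilde Q}$ is symplectic on $\gn_{\rm all}$ and on its open subset $\gn_{\rm gen}$. If $[\varphi]\in S$, then the tangent space at $\varphi$ is $V_{[\varphi]}$, and $\Omega(\alpha,\beta)=\im\langle\alpha,\bar\beta\rangle$.

As in \cite{HuyGen}, let $\Sympl(M)$ be the set of symplectic forms inducing the given orientation, modulo ${\rm Diff}_*(M)$. The map $\omega\mapsto\exp(i\omega)$ identifies it with a subset of $\gn_{\rm all}$. Indeed, an equation $\exp(i\omega)=\lambda\exp(B)\cdot f^*\exp(i\omega')$ forces $\lambda=1$, $B=0$, and $\omega=f^*\omega'$.

\begin{proposition}\label{lag}
The subset $\Sympl(M)\subset\gn_{\rm all}$ is a Lagrangian submanifold. Consequently, $\Sympl(M)\cap\gn_{\rm gen}$ is Lagrangian in $\gn_{\rm gen}$.
\end{proposition}

\begin{proof}
The open set $\{x_0\ne0\}\subset\widetilde Q$ is parametrized by $\exp(b+iv)$, with $b,v\in H^2(M,\IR)$ and $v^2>0$. Let $\Sigma$ be the submanifold $b=0$, which has half the real dimension of $\widetilde Q$. A structure with period in $\Sigma$ is a multiple of $\exp(B+i\omega)$ with $B$ exact. Hence $\Sympl(M)=\kp^{-1}(\Sigma)$, and it suffices to show that $\Omega_{\widetilde Q}$ vanishes on $\Sigma$.

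The lift $v\mapsto(1+iv-v^2/2)/\sqrt{2v^2}$ of $\Sigma$ to $S$ takes values in the real subspace
$$H^0(M,\IR)\oplus iH^2(M,\IR)\oplus H^4(M,\IR).$$
On this subspace $h$ is real, that is, $\im h=0$.
\end{proof}

Together with Proposition \ref{surj}, this proves Theorem \ref{main}.

\end{document}
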